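# Fully dynamic transitive closure from Warshall's pivots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Demetrescu and Italiano proved that the transitive closure of a directed graph can be maintained deterministically in $O(n^2)$ amortized time per update, with one table lookup per query. We prove their theorem in full with a twelve-line algorithm, two short lemmas and one potential function. Order the vertices by their most recent insertion. For each pair of vertices, consider the round in which Warshall's algorithm first connects the pair. Deletions never decrease this number, and an insertion decreases it by at most one, except in one row and one column. It therefore suffices to keep a lower bound on each number and to increment it whenever a constant-time test fails.

## 1. Introduction

Let $G=(V,E)$ be a directed graph on a fixed set of $n$ vertices. We support the following operations in any order.

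- **Init**$(E_0)$: replace $E$ by $E_0$.
- **Insert**$(v,I)$: add a set $I$ of edges, each having $v$ as its head or tail.
- **Delete**$(D)$: remove an arbitrary set $D\subseteq E$, given as a list.
- **Query**$(x,y)$: report whether $x$ reaches $y$. Every vertex reaches itself.

The model is a RAM with $O(\log n)$-bit words. Let $\omega\in[2,3]$ be such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ time and $O(n^2)$ space.

**Theorem.** *There is a deterministic data structure that maintains the transitive closure matrix of $G$ in $O(n^2)$ space, with the following bounds.*

1. *Query is one lookup. Insert takes $O(n^2)$ time and Init takes $O(n^\omega)$ time, both in the worst case.*
2. *In any sequence that begins with an Init and contains $a$ Inits, $b$ Inserts and $c$ Deletes, the Deletes take total time*
$$O(an^3+bn^2+c).$$
*In this bound, an Init with no edges may be counted as an Insert.*

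Thus updates take $O(n^2)$ amortized time if there is one Init per $\Omega(n)$ updates, or if the only Init is to the edgeless graph. If there are no Inserts and there is one Init per $\Omega(n^2)$ Deletes, then a Delete takes $O(n)$ amortized time.

This is the main theorem of Demetrescu and Italiano [3, Section 6, Theorems 9–10 and Corollaries 8–10], including its space, initialization and deletions-only bounds. They state the Insert bound only as an amortized one. Their paper also contains an independent randomized trade-off for acyclic graphs, which is not treated here.

### Previous proofs

King [9] introduced these update operations and obtained $O(n^2\log n)$ amortized update time.

Demetrescu and Italiano [3] removed the logarithm. They first maintain Boolean matrix products using lazy, timestamped witness counts. They extend this to matrix polynomials of higher degree. Finally, they maintain the closure by a recursion with twelve polynomials and three smaller closures at each node.

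The simplest previous deterministic $O(n^2)$ algorithm that I know is Roditty's [14]; see also the survey [7]. It takes total time $O(mn+(b+c)n^2)$ from an initial graph with $m$ edges, and it reports paths. It combines a deletions-only structure for the initial graph with an in-tree and an out-tree for every insertion center. To handle cycles, it builds these trees on blocks of vertices derived from strongly connected components, extending techniques of [6]. The blocks split as edges are deleted.

Roditty and Zwick [15] maintain the strongly connected components of a sequence of versions of the graph. They obtain $O(m+n\log n)$ amortized update time with $O(n)$ query time, where $m$ is now the current number of edges. Kurapati [11] adds witness counters to their structure to get constant query time. For deletions only, Łącki [12] obtains $O(mn)$ total time deterministically, using a recursive decomposition of strongly connected components.

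Sankowski's matrix-inverse algorithm [16] has $O(n^2)$ worst-case update time. It is Monte Carlo, so it does not prove the theorem. Van den Brand and Karczmarz [2] give a deterministic worst-case bound, which is superquadratic.

### What is new

The contribution is the algorithm and its proof. Apart from the graph and the answer matrix, the algorithm stores an ordering of the vertices, one integer per pair, and a work list. It needs no strongly connected components, reachability trees, witness counts, graph versions or recursion. One loop gives both the fully dynamic bound and the deletions-only bound. I do not claim the $O(mn)$ refinements of [12, 14] for sparse initial graphs.

The only result quoted is that a *static* transitive closure can be computed in $O(n^\omega)$ time and $O(n^2)$ space [5, 13]. It is used only for the worst-case time of Init. With $n$ graph searches in its place, Init takes $O(n^3)$ time and every other bound is unchanged.

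The ingredients have precedents.

- The quantity $d$ defined below is implicit in Warshall's algorithm [18]. It is a vertex-weighted bottleneck distance, as studied in [17]. Bottleneck paths over update times are used in [1] for partially dynamic reachability with predictions.
- Raising lower bounds until they pass a local test is the method of Even and Shiloach [4]. Karczmarz and Łącki [8] correct labels on pairs in a similar spirit, for partially dynamic approximate distances.
- Keeping one witness that only moves forward is due to King and Thorup [10].
- Assigning a path to its most recent insertion center goes back to King [9].

What I have not seen before is that $d$ can be maintained directly under both kinds of update, because moving the insertion center to the end of the order can barely decrease it (Lemma 2).

## 2. Two lemmas

We keep the vertices in an order $v_1,\dots,v_n$ and write $r(v_k)=k$ for the *rank*. The *interior* of a walk consists of all its positions except the first and the last. The *height* of a walk is the largest rank occurring in its interior, or $0$ if the interior is empty. Define

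$$
d(x,y)=\begin{cases}\text{the least height of a walk from $x$ to $y$,}&\text{if $x$ reaches $y$,}\\ n+1,&\text{otherwise.}\end{cases}
$$

So $x$ reaches $y$ if and only if $d(x,y)\le n$.

Each ordered pair has a *label* $p(x,y)\in\{0,\dots,n+1\}$. A pair $(x,y)$ with label $k$ is **justified** if one of the following holds:

- $k=0$, and $x=y$ or $(x,y)\in E$;
- $1\le k\le n$, and $p(x,v_k)<k$ and $p(v_k,y)<k$;
- $k=n+1$.

This test takes constant time. Inequalities such as $p\le d$ are meant entrywise.

**Lemma 1.**

*(a) If $p\le d$ and $(x,y)$ is not justified, then $p(x,y)<d(x,y)$.*

*(b) If every pair is justified, then $p\ge d$.*

*Proof.* (a) Suppose that $p(x,y)=d(x,y)=k$. We show that $(x,y)$ is justified. This is immediate for $k=0$ and $k=n+1$. Otherwise, take a walk from $x$ to $y$ of height $k$ with as few edges as possible. The vertex $v_k$ occurs exactly once in its interior, since the part between two occurrences could be cut out. Splitting the walk there gives two walks of height less than $k$. Hence $p(x,v_k)\le d(x,v_k)<k$ and $p(v_k,y)\le d(v_k,y)<k$.

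(b) We show $d(x,y)\le k$ by induction on $k=p(x,y)$. This is immediate for $k=0$ and $k=n+1$. Otherwise $p(x,v_k)<k$ and $p(v_k,y)<k$. By induction there are walks from $x$ to $v_k$ and from $v_k$ to $y$, both of height less than $k$. Their concatenation has height at most $k$. ∎

Now suppose we move a vertex $v$ of rank $i$ to the end of the order. Its rank becomes $n$, and every other rank $j$ becomes

$$
\varphi(j)=\begin{cases}j,& j\le i,\\ j-1,& j>i.\end{cases}
$$

We use this formula for all $j\in\{0,\dots,n+1\}$. Then $\varphi$ is nondecreasing, $\varphi(0)=0$ and $\varphi(n+1)=n$.

**Lemma 2.** *Insert any edges incident to $v$, and move $v$ to the end of the order. Let $d$ and $d'$ be the values before and after. Then $d'(x,y)\ge\varphi(d(x,y))$ for all $x,y\ne v$.*

*Proof.* Since $\varphi\le n$, we may assume $d'(x,y)<n$. Take a walk from $x$ to $y$ whose new height is $d'(x,y)$. It avoids $v$, because $v$ now has rank $n$ and is not an endpoint. So the walk existed before the insertion, with some old height $h\ge d(x,y)$. Its new height is $\varphi(h)\ge\varphi(d(x,y))$. ∎

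## 3. The algorithm

We store the adjacency matrix, the answer matrix $T$, the ranks and their inverse $k\mapsto v_k$, the labels $p$, and a set $W$ of pairs waiting to be tested. The set $W$ is a stack with one membership bit per pair. It holds no duplicates, and adding a pair or removing the top pair takes constant time. The total space is $O(n^2)$.

Query$(x,y)$ returns $T(x,y)$. The other operations are as follows.

```
Init(E₀)
 1  E ← E₀;  T ← transitive closure of (V,E)
 2  order V arbitrarily;  set every label to 0;  W ← V×V

Insert(v,I)
 3  E ← E ∪ I;  T(x,y) ← 1 whenever x reaches v and v reaches y
 4  i ← r(v);  subtract 1 from every rank and every label greater than i
 5  r(v) ← n;  p(v,z) ← 0 and p(z,v) ← 0 for all z;  W ← V×V

Delete(D)
 6  E ← E \ D;  W ← W ∪ D
 7  while W is not empty, with top pair (x,y):
 8      if (x,y) is justified: remove it from W
 9      else: p(x,y) ← p(x,y) + 1
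10            if p(x,y) = r(y):  W ← W ∪ ({x}×V)
11            if p(x,y) = r(x):  W ← W ∪ (V×{y})
12            if p(x,y) = n+1:   T(x,y) ← 0
```

Line 3 uses one backward and one forward graph search from $v$ in the new graph. So Insert takes $O(n^2)$ time and Init takes $O(n^\omega)$ time, as claimed in part 1 of the theorem.

## 4. Correctness

We claim that two invariants hold after every operation, and each time the loop condition in line 7 is tested.

**(A)** $p\le d$.

**(B)** Every pair outside $W$ is justified.

*Init and Insert.* Both establish (B) by putting every pair in $W$. Init establishes (A) by setting every label to $0$. Insert sets the labels in row $v$ and column $v$ to $0$, and replaces every other label $p(x,y)$ by $\varphi(p(x,y))$. This preserves (A), since by Lemma 2
$$\varphi(p(x,y))\le\varphi(d(x,y))\le d'(x,y).$$

*Line 6.* Deleting edges cannot decrease $d$, so (A) is preserved. The only tests affected are those of the pairs in $D$. These pairs are put in $W$, so (B) is preserved.

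*The loop.* Line 8 clearly preserves both invariants. Line 9 preserves (A) by Lemma 1(a). For (B), note that the pair $(x,y)$ itself stays in $W$. The test of another pair can involve $p(x,y)$ in only two ways:

- a pair $(x,z)$ with label $r(y)$ requires $p(x,y)<r(y)$;
- a pair $(z,y)$ with label $r(x)$ requires $p(x,y)<r(x)$.

The increment turns the first condition from true to false only when $p(x,y)$ reaches $r(y)$. In that case line 10 puts every $(x,z)$ in $W$. Line 11 handles the second condition in the same way. This proves the claim.

The loop terminates: each iteration either raises a label, which cannot exceed $n+1$, or leaves the labels alone and shrinks $W$. At the end $W$ is empty, so (A), (B) and Lemma 1(b) give

$$p=d\quad\text{after every Delete.}$$

It remains to check $T$. It is correct after Init. It stays correct under Insert, because every new walk passes through $v$. During a Delete, line 12 clears $T(x,y)$ only when $p(x,y)=n+1$, and then $x$ does not reach $y$ by (A). Conversely, suppose $x$ reaches $y$ before the Delete but not after it. Then $p(x,y)\le n$ before, by (A), and $p(x,y)=d(x,y)=n+1$ after. So line 12 clears the entry.

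## 5. The cost of deletions

Charge each iteration that removes a pair from $W$ to the step that put the pair there. This increases the cost of that step by only a constant factor.

Line 6 costs $O(1+|D|)$. Each deleted edge was supplied by an earlier Init or Insert, so line 6 costs $O(an^2+bn+c)$ in total.

It remains to bound the iterations that raise a label. Write $[\,\cdot\,]$ for the indicator of a condition, and define

$$
\Phi=\sum_{x,y\in V}\Big(n+1-p(x,y)\;+\;n\,[\,p(x,y)<r(x)\,]\;+\;n\,[\,p(x,y)<r(y)\,]\Big).
$$

Each summand lies between $0$ and $3n+1$. Only the following steps change $\Phi$.

- **Raising a label.** Suppose that $t\in\{0,1,2\}$ of the conditions in lines 10 and 11 hold. The iteration costs $O(1+tn)$, and it decreases $\Phi$ by exactly $1+tn$.

- **Init.** This increases $\Phi$ by at most $n^2(3n+1)$.

- **Insert.** Each of the $2n-1$ summands in row $v$ and column $v$ grows by at most $3n+1$. In any other summand, the same nondecreasing map $\varphi$ is applied to $p(x,y)$, $r(x)$ and $r(y)$. So neither indicator can change from $0$ to $1$, and the summand grows by at most $1$. The total increase is at most
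$$(2n-1)(3n+1)+(n-1)^2\le 7n^2.$$

Since $\Phi\ge0$, raising labels costs $O(an^3+bn^2)$ in total.

Finally, when $E_0$ is empty, let Init start the labels at their true values: $0$ on the diagonal and $n+1$ elsewhere. The invariants hold, $T$ is the identity matrix, and $\Phi=n(3n+1)$. Such an Init therefore costs $O(n^2)$ in both time and potential, like an Insert. This proves part 2 and completes the proof of the theorem. ∎

## 6. A variant that reports paths

The algorithm does all its label raising inside Delete. In particular, the first Delete after an Init may spend the whole $O(n^3)$ charged to that Init, as the theorem of [3] also permits.

Alternatively, we can call Delete$(\emptyset)$ at the end of every Init and Insert. Their bounds then become amortized, and the total update time is still $O(an^3+bn^2+c)$. In this variant $p=d$ after every operation, so $T$ is unnecessary: a query tests whether $p(x,y)\le n$. The labels also answer the path queries of [14].

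**Proposition.** *In this variant, if $x\ne y$ and $x$ reaches $y$, a simple path from $x$ to $y$ can be output in time proportional to its length.*

*Proof.* Let $k=p(x,y)$. If $k=0$, output the edge $(x,y)$. Otherwise recurse on $(x,v_k)$ and then on $(v_k,y)$. Both pairs have labels less than $k$, because $(x,y)$ is justified. In particular $v_k\notin\{x,y\}$, so both pairs have distinct endpoints. The recursion is a full binary tree with one output edge at each leaf, which gives the time bound.

We show by induction on $k$ that the output is a simple path of height $k$. This is clear for $k=0$. For $k\ge1$, the two halves are simple paths of height less than $k$. Suppose they share a vertex $w\ne v_k$. Follow the first half from $x$ to $w$ and the second from $w$ to $y$. This gives a walk of height less than $k=d(x,y)$, a contradiction. So the halves meet only in $v_k$, and their concatenation is a simple path of height $k$. ∎
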